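\documentclass{siamltex}
\usepackage{amsfonts,amsmath,amssymb,enumerate,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\noindent\boxed{#1}\ }
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Stationary viscous flow with surface tension: Regularity of Lipschitz free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite energy weak solutions of the stationary Navier-Stokes equations with surface tension, for one or two fluids, whose free boundary is merely Lipschitz. No smallness is imposed on the data or on the Lipschitz constant. In two dimensions we prove that the free boundary is smooth, and analytic for analytic forces. In three dimensions the same holds outside a closed set of zero length. This set is empty if the free boundary is $C^1$, if it is convex, or if the flow is axisymmetric. Moreover, no stationary drop or bubble has a conical tip. The $W^1_r$ theory of the slip condition is not available on such boundaries. We replace it by an excess decay along trajectories of the averaged velocity, and by two Liouville theorems for the Stokes problem with slip.
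\end{abstract}

\section{Introduction}
Let $O\subset\R^n$, $n\in\{2,3\}$, be open. A \emph{Lipschitz interface} is a set $\Gamma\subset O$ which splits $O$ into two open sets $\Omega_\pm$ and is locally the graph of a Lipschitz function, with $\Omega_-$ below and $\Omega_+$ above. We ask how regular $\Gamma$ must be when it is the free boundary of the flow
\begin{subequations}\label{eq:fbp}
\begin{align}
\rho(u\cdot\nabla)u-\divg\sigma(u,p)=f,\quad \divg u&=0 &&\text{in the fluid},\\
u\cdot\nu=0,\quad (\sigma_--\sigma_+)\nu&=-\chi H\nu &&\text{on }\Gamma. \label{eq:bc}
\end{align}
\end{subequations}
Here $\sigma(u,p)=\mu\eps(u)-pI$ with $\eps(u)=\frac12(\nabla u+\nabla u^\top)$, the unit normal $\nu$ points into $\Omega_+$, $H=\divg_\Gamma\nu$, and $\chi>0$. In $\Omega_\pm$ the coefficients $\mu,\rho$ equal constants $\mu_\pm,\rho_\pm\ge0$, with $\mu_->0$, and $f=f_\pm\in C^\infty(O)$. If $\mu_+>0$ there are two fluids, $u$ is continuous across $\Gamma$, and we set $D=O$. If $\mu_+=0$ then $\Omega_+$ holds a gas at pressure $p=0$, and we set $D=\Omega_-$.

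Condition \eqref{eq:bc} contains the Navier slip condition. This led Antil, Nochetto and Sodr\'e \cite{ANS} to look for the least regularity of $\Gamma$ under which the Stokes problem with slip is well posed. They obtained a $W^1_r$ theory, $s'\le r\le s$, for boundaries of class $W^{2-1/s}_s$ with $s>n$, and explained why their treatment of the free boundary does not reach Lipschitz graphs. Breit and Schwarzacher \cite{BS} extended the linear theory to Sobolev multiplier classes and showed by examples that such assumptions are sharp. For the nonlinear problem, regular solutions have been constructed in several settings, see e.g.\ \cite{Bem,LT,BN}, and Bemelmans and Friedman \cite{BF} proved that classical one-fluid solutions are analytic. Plane one-fluid Stokes flows can be studied by complex variables \cite{Gar,JM}. Generalized solutions of the evolution problem were introduced by Abels \cite{Abels}. We are not aware of a regularity theory for \eqref{eq:fbp} in the energy class.

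Three obstacles stand in the way. The first is that the linear theory just described does not apply to a Lipschitz interface, so there is nothing to bootstrap from.

The second is that $u$ is not known to be bounded. Linearizing about a flat interface and a constant velocity $U$ gives the operator $|\nabla|+U\cdot\nabla$ for the height, and for $n=3$ its local estimates degenerate as $|U|\to\infty$.

The third is scaling. The Stokes part of \eqref{eq:fbp} is invariant under $u(x)\mapsto u(\lambda x)$, and for $n=3$ a conical interface with $|\nabla u|\sim|x|^{-1}$ has finite energy. Drops with apparently pointed ends were observed by Taylor \cite{Taylor} and appear in slender body theory \cite{Buck}. Computations and formal asymptotics \cite{EC,Eggers} indicate instead that such tips are rounded on an extremely small scale.

We call $(\Gamma,u,p)$ a \emph{weak solution} if $\Gamma$ is a Lipschitz interface, $u\in H^1(D)$, $p\in L^2(D)$, $\divg u=0$, $u\cdot\nu=0$ on $\Gamma$, and, with $F:=f-\rho(u\cdot\nabla)u$,
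\begin{equation}\label{eq:weak}
\int_D\sigma(u,p):\nabla\varphi+\chi\int_\Gamma\divg_\Gamma\varphi=\int_DF\cdot\varphi\qquad\forall\varphi\in C^1_c(O;\R^n).
\end{equation}
A point of $\Gamma$ is \emph{regular} if near it $\Gamma$ is $C^\infty$ and $(u,p)$ is $C^\infty$ up to $\Gamma$ in each fluid. The remaining points form the relatively closed \emph{singular set} $\Sigma$. Our main results read as follows.

\begin{theorem}[regularity of Lipschitz free boundaries]\label{T:main}
For every weak solution, $\Sigma=\emptyset$ if $n=2$, and $\mathcal H^1(\Sigma)=0$ if $n=3$. If $f_\pm$ are analytic, then $\Gamma$, $u$ and $p$ are analytic near regular points.
\end{theorem}

\begin{theorem}[full regularity in three dimensions]\label{T:full}
Let $n=3$. Then $\Sigma=\emptyset$ in each of the following cases:
\begin{enumerate}[\rm(i)]
\item $\Gamma$ is $C^1$ or, more generally, locally a graph with Lipschitz constant at most $\delta_*$, where $\delta_*>0$ depends only on $\mu_+/\mu_-$;
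\item $(\Gamma,u,p)$ is axisymmetric, with or without swirl;
\item one of $\Omega_\pm$ is locally convex.
\end{enumerate}
\end{theorem}

\begin{theorem}[no pointed tips]\label{T:tips}
Let $n=3$ and $x_0\in\Gamma$. If $(\Gamma-x_0)/r$ converges locally uniformly to a cone as $r\to0$, then this cone is invariant under translations along a line.
\end{theorem}

We do not know whether $\Sigma$ is empty for every Lipschitz interface in $\R^3$. Points where $\Gamma$ meets a rigid wall are not considered.

Our scheme is De Giorgi's excess decay \cite{Giusti}, and it ends in a criterion of Caffarelli-Kohn-Nirenberg type \cite{CKN}. To remove the drift we regard the stationary flow as a time-dependent one, seen by an observer who moves with the mean velocity at the current scale. We borrow such moving frames from Caffarelli and Vasseur \cite{CV}. The paper is organized as follows.
\begin{description}
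\item[\S\ref{s:notation}] introduces the scale invariant quantities.
\item[\S\ref{s:energy}] gives a meaning to the curvature term and derives a local energy inequality.
\item[\S\ref{s:decay}] proves the decay of the excess, uniformly in the drift.
\item[\S\ref{s:higher}] passes from decay to smoothness and analyticity.
\item[\S\ref{s:singular}] proves Theorems \ref{T:main} and \ref{T:full}(i).
\item[\S\ref{s:slip}] contains the Liouville theorems behind Theorems \ref{T:tips} and \ref{T:full}(ii).
\item[\S\ref{s:convex}] treats convex interfaces.
\end{description}

\section{Notation}\label{s:notation}
Multiplying $u$, $p$, $f$ and $\rho$ by constants, we take $\chi=\mu_-=1$. We work near $0\in\Gamma$, write $x=(x',x_n)$, and assume $\Gamma=\{x_n=\gamma(x')\}$, where $\gamma(0)=0$ and $|\nabla\gamma|\le L$ with $L\ge1$. We set $N=(-\nabla\gamma,1)$ and $\hat z=(z,\gamma(z))$. The ball of $\R^{n-1}$ with center $z$ and radius $r$ is $B'_r(z)$, and
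\[
Q_r(z)=B_r'(z)\times\{|x_n-\gamma(z)|<4Lr\},\qquad D_r(z)=D\cap Q_r(z).
\]
We omit $z$ when $z=0$. The set $\Omega_\pm\cap Q_r(z)$ is star-shaped with respect to the ball $B^\pm_r(z)$ of center $\hat z\pm3Lre_n$ and radius $r/2$. Hence the extension, trace, Poincar\'e, Korn and Ne\v cas inequalities hold there with scale invariant constants. The constants $C$, and those hidden in $\lesssim$, depend only on $n$, $L$ and $\mu_+$, unless a subscript or the text says otherwise.

\begin{definition}[scaled quantities]
Let $U_r(z)=\fint_{B_r^-(z)}u$ and $p_r(z)=\fint_{B_r^+(z)}p$, so that $p_r=0$ if $\mu_+=0$. For $A\in\R^{n-1}$ with $|A|\le L$, the energy, the oscillation and the tilt are
\begin{align*}
E(z,r)&=r^2+r^{2-n}\int_{D_r(z)}|\nabla u|^2+|p-p_r(z)|^2,\\
W(z,r)&=r^{-n}\int_{D_r(z)}|u-U_r(z)|^2+r^2\Big|\fint_{B_r^-(z)}p-p_r(z)\Big|^2,\\
T(z,r,A)&=\fint_{B_r'(z)}|\nabla\gamma-A|^2 .
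\end{align*}
\end{definition}

The functions $u$, $r(p-p_r(z))$ and $r^2F$, evaluated at $\hat z+rx$, again satisfy \eqref{eq:weak}. When we \emph{rescale to} $r=1$ we mean this change of variables. The numbers $E,W,T$ keep their values. Since $u\in L^6$, there is $K$, depending on the solution, such that the rescaled force obeys
\begin{equation}\label{eq:force}
\|F\|_{L^{3/2}(D_1)}\le (Kr)^{1/2}E^{1/2}.
\end{equation}
Saying that \emph{$r$ is small} means that $Kr$ lies below a threshold depending on $n,L,\mu_+$ and the parameters of the statement at hand. For small $r$, the inequalities of Poincar\'e, Korn and Ne\v cas in each fluid give
\begin{equation}\label{eq:korn}
W(z,r)\lesssim E(z,r)\lesssim r^2+r^{2-n}\int_{D_r(z)}|\eps(u)|^2+W(z,r).
\end{equation}
If $|y-z|+\theta r\le r$, then $Q_{\theta r}(y)\subset Q_r(z)$ and
\begin{equation}\label{eq:nest}
E(y,\theta r)+|U_{\theta r}(y)-U_r(z)|^2\le C_\theta E(z,r).
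\end{equation}
Finally, a \emph{homogeneous solution} is a pair $(w,\pi)$ with $\divg w=0$ and $\int_D\sigma(w,\pi):\nabla\varphi=0$ for all $\varphi\in C_c^1$. No condition is imposed on $w\cdot\nu$.

\section{The Curvature Term and the Energy Inequality}\label{s:energy}
Let $a(\xi)=\xi/\sqrt{1+|\xi|^2}$, and let $\cF(\xi)$ be the $n\times(n-1)$ matrix with upper block $\sqrt{1+|\xi|^2}\,I-\xi\otimes a(\xi)$ and last row $a(\xi)$. With $\hat\varphi(z)=\varphi(\hat z)$ we have
\begin{equation}\label{eq:S}
\cS(\varphi):=\int_\Gamma\divg_\Gamma\varphi=\int_{\R^{n-1}}\cF(\nabla\gamma):\nabla\hat\varphi ,
\end{equation}
and $\divg\cF(\nabla\gamma)=N\divg a(\nabla\gamma)$ when $\gamma$ is smooth. By \eqref{eq:weak}, $\cS$ extends continuously to compactly supported $\varphi\in H^1$. It vanishes on fields supported away from $\Gamma$, so it depends only on the trace of $\varphi$.

\begin{lemma}[half a derivative]\label{L:half}
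Let $r$ be small. After rescaling to $z=0$, $r=1$,
\[
\|\divg a(\nabla\gamma)\|^2_{H^{-1/2}(B'_{3/4})}\lesssim E,\qquad \|\nabla\gamma-A\|^2_{H^{1/2}(B'_{1/2})}\lesssim E+T .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:weak} and \eqref{eq:force} with $\hat\varphi=\psi e_n$, $\psi\in C_c^\infty(B'_{7/8})$. Therefore $\divg a(\nabla\gamma)=\divg G$ in $B'_{3/4}$ with $\|G\|_{H^{1/2}}^2\lesssim E$. Let $\Delta_h$ be the difference operator with step $|h|<1/16$, and let $\zeta\in C_c^\infty(B'_{5/8})$ equal $1$ on $B'_{1/2}$. We test the difference of the equations with $\zeta^2\Delta_h(\gamma-A\cdot x')$. Since $a$ is strongly monotone on $\{|\xi|\le L\}$, we get
$\|\zeta\Delta_h\nabla\gamma\|_{L^2}^2\lesssim\|\Delta_hG\|_{L^2}^2+|h|^2T$. Integration against $|h|^{-n}\,dh$ gives the second bound.
\end{proof}

\begin{lemma}[surface tension does no work]\label{L:work}
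If $\varphi\in H^1$ has compact support and $\varphi\cdot\nu=0$ on $\Gamma$, then $\cS(\varphi)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{L:half}, \eqref{eq:S} holds for $\varphi\in H^1$ as a pairing of $H^{1/2}$ with $H^{-1/2}$. The fields $\varphi\min\{1,k/|\varphi|\}$ are tangential and tend to $\varphi$ in $H^1$, so we may assume that $\varphi$ is bounded. Let $\gamma_j$ be mollifications of $\gamma$ and $N_j=(-\nabla\gamma_j,1)$. Then
\[
\langle\cF(\nabla\gamma_j),\nabla\hat\varphi\rangle=\langle a(\nabla\gamma_j),\nabla(\hat\varphi\cdot N_j)\rangle .
\]
Both $\cF(\nabla\gamma_j)$ and $a(\nabla\gamma_j)$ converge strongly in $H^{1/2}_{\rm loc}$. The functions $\hat\varphi\cdot N_j$ are bounded in the algebra $H^{1/2}\cap L^\infty$ and tend to $0$ a.e., hence weakly in $H^{1/2}$. The claim follows as $j\to\infty$.
\end{proof}

The next inequality confines the mean velocity to a single transport term. The function $\Theta_r$ is a tilt excess of the kind used in \cite{FH}.

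\begin{lemma}[local energy inequality]\label{L:cacc}
Let $r$ be small and $|A|\le L$. There is a smooth function $\Theta_r$ with
$T(z,\frac r2,A)\lesssim\Theta_r(z)$ and $\Theta_r(z)+r|\nabla\Theta_r(z)|\lesssim T(z,r,A)$, such that
\begin{multline}\label{eq:cacc}
E(z,\tfrac r2)+r\,U_r'(z)\cdot\nabla\Theta_r(z)\\
\le\tfrac18E(z,r)+C\big(r^2+T(z,r,A)+W(z,r)+W(z,\tfrac r2)\big).
\end{multline}
\end{lemma}
\begin{proof}
We rescale to $z=0$, $r=1$. Let $\nu_A$ be the upward unit normal of the plane with slope $A$. Take cutoffs $0\le\zeta,\xi\le1$ such that $\phi=\zeta(x')\xi(x_n)\in C_c^\infty(Q_1)$ equals $1$ on $Q_{1/2}$, and set
$\Theta(y)=\int_\Gamma\zeta(x'-y)(1-\nu\cdot\nu_A)$. This function has the stated bounds.

Write $U=U_1(0)$ and $w=u-U$. Lemma \ref{L:work} gives $\cS(\phi w)=-\int_\Gamma U\cdot\nabla_\Gamma\phi$. By the divergence theorem, $\int_\Gamma(U\cdot\nabla\phi)(\nu\cdot\nu_A)=\int_\Gamma(\nu_A\cdot\nabla\phi)(U\cdot\nu)$. Since $U\cdot\nu=-w\cdot\nu$, we arrive at
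\[
\cS(\phi w)=U'\cdot\nabla\Theta(0)-\int_\Gamma(w\cdot\nu)(\nu-\nu_A)\cdot\nabla\phi .
\]
We now test \eqref{eq:weak} with $\phi w$ and use \eqref{eq:force} and $\|w\|^2_{L^2(\Gamma\cap Q_1)}\lesssim(EW)^{1/2}$. This yields
\[
\int_{D_{1/2}}\mu|\eps(u)|^2+U'\cdot\nabla\Theta(0)\le C\big(T+(EW)^{1/2}+(Kr)^{1/2}E\big).
\]
Young's inequality and \eqref{eq:korn} at radius $1/2$ give \eqref{eq:cacc}, with a constant multiple of $\Theta$.
\end{proof}

\section{Decay of the Excess along Trajectories}\label{s:decay}
The field $U_r$ is Lipschitz, with $r|\nabla U_r(z)|\lesssim E(z,r)^{1/2}$. It is $O(r^{-1/2})$ because $u\in L^6$. The following curves are thus well defined, and short if $r$ is.

\begin{definition}[excess]
Given $z_0$, let $z_r$ solve $\dot z_r=U_r'(z_r)$ with $z_r(0)=z_0$. For $0<\tau\le1$ set
\[
\cE(r,\tau)=\fint_{-\tau r}^0E(z_r(t),r)\,dt,\qquad \cT(r,\tau)=\min_{|A|\le L}\fint_{-\tau r}^0T(z_r(t),r,A)\,dt .
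\]
We drop $\tau$ when $\tau=1$, and call $\cX(r)=\cE(r)+\cT(r)$ the excess at $z_0$.
\end{definition}

By \eqref{eq:nest}, for $\theta\le1/2$ and $-\tau r\le t\le0$,
\begin{equation}\label{eq:close}
|z_{\theta r}(t)-z_r(t)|\le C_\theta\,r\,\tau\,\cE(r,\tau)^{1/2},
\end{equation}
provided the right-hand side is less than $r/2$.

\subsection{The Flat Problem}
We use two facts about the interface $\{x_n=0\}$. First, homogeneous solutions in $H^1\times L^2$ are smooth up to the interface in each fluid, with local bounds for all derivatives. This follows by tangential difference quotients. Second, given $g\in H^{3/2}(\R^{n-1})$, let $\Phi$ be the even harmonic extension of $-(\mu_-+\mu_+)^{-1}|\nabla|g$. Then
\begin{equation}\label{eq:flat}
w=\Phi e_n-x_n\nabla\Phi,\qquad\pi=-\mu\,\partial_n\Phi
\end{equation}
satisfy $\divg w=0$ and
\begin{equation}\label{eq:lin}
\int_D\sigma(w,\pi):\nabla\varphi+\int_{\{x_n=0\}}\nabla g\cdot\nabla'\varphi_n=0\qquad\forall\varphi\in C_c^1 .
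\end{equation}

\subsection{Decay of the Energy}

\begin{lemma}[oscillation]\label{L:osc}
For each $\theta\in(0,1]$ there is $\delta>0$ such that, if $r$ is small and $T(z,\frac r2,A)\le\delta$, then
\[
W(z,\theta r)\le C\theta^2E(z,r)+C_\theta T(z,r,A).
\]
\end{lemma}
\begin{proof}
For $\theta\ge1/4$ this follows from \eqref{eq:korn} and \eqref{eq:nest}. If it fails for some $\theta<1/4$, we find rescaled solutions with $Kr\to0$, $T(0,\frac12,A)\to0$, $T(0,1,A)/E\to0$ and $W(0,\theta)>C\theta^2E$. We extend $u$ to $Q_1$ and divide $(u-U_1,p)$ by $E^{1/2}$. By \eqref{eq:S}, $\cS(\varphi)=O(T^{1/2})$ for fixed $\varphi$. So a subsequence converges weakly in $H^1\times L^2$ to a homogeneous solution, whose interface is flat in $Q_{1/2}$. The limit has $|\nabla w|+|\pi|\lesssim1$ in $D_{1/4}$. Since $W$ passes to the limit, we reach a contradiction for a large $C$ independent of $\theta$.
\end{proof}

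\begin{lemma}[energy decay]\label{L:energy}
There are $\theta\le1/8$ and $\delta>0$ with the following property. Let $r$ be small and $\tau^2\cE(r,\tau)\le\delta$. Assume either $\tau=1$ and $\cT(r)\le\delta$, or $\|\nabla\gamma\|^2_\infty\le\delta$. Then
\[
\cE(\theta r,\tau')\le\tfrac18\cE(r,\tau)+C\tau^{-1}\cT(r,\tau)\qquad\text{for }\tau\le\tau'\le\min\{2\tau,1\}.
\]
\end{lemma}
\begin{proof}
We rescale to $r=1$, let $A$ realize $\cT$, and put $\theta=2^{-m-1}$. We shall choose $m$ first and $\delta$ afterwards. We write $z=z_1(t)$, $E_j=E(z,2^{-j})$ and $T=T(z,1,A)$.

\step1 We claim that $T(z,\frac12,A)\lesssim\delta$ for $-\tau/2\le t\le0$. This is clear under the second assumption. Under the first, \eqref{eq:cacc} gives $\frac{d}{dt}\Theta_1(z)\le C(E_0+T)$, and the mean of $\Theta_1(z)$ over $(-1,-\frac12)$ is at most $C\cT$.

\step2 For such $t$ and $j<m$, we apply \eqref{eq:cacc} at radius $2^{-j}$ and bound $W$ by Lemma \ref{L:osc}. By \eqref{eq:nest}, replacing $U'_{2^{-j}}(z)$ with $\dot z$ costs at most $C_mE_0^{1/2}T$. As $T\lesssim1$, this is at most $4^{-m}E_0+C_mT$. Hence
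\[
E_{j+1}+2^{-j}\tfrac{d}{dt}\Theta_{2^{-j}}(z)\le\tfrac18E_j+C4^{-j}E_0+C_mT .
\]
Summing with weights $8^{j+1-m}$, we obtain $E_m+\dot\Theta\le C\theta^2E_0+C_mT$ for a function $0\le\Theta(t)\le C_mT$. We multiply by a cutoff which vanishes at $t=-\tau/2$ and equals $1$ on $[-\tau/4,0]$, and integrate:
\[
\int_{-\tau/4}^0E(z,2\theta)\,dt\le C\theta^2\tau\,\cE(1,\tau)+C_m\cT(1,\tau).
\]

\step3 If $\delta$ is small, \eqref{eq:close} gives $|z_\theta-z_1|\le\theta$, whence $E(z_\theta,\theta)\lesssim E(z_1,2\theta)$. Dividing by $\theta\tau'$, we get $\cE(\theta,\tau')\le C\theta\,\cE(1,\tau)+C_m\tau^{-1}\cT(1,\tau)$. It remains to fix $m$ so that $C\theta\le1/8$.
\end{proof}

\subsection{Decay of the Tilt}

\begin{lemma}[tilt decay]\label{L:tilt}
For each $\theta\le1/8$ there is $\delta>0$ such that, for small $r$,
\begin{enumerate}[\rm(a)]
\item $\cE(r)\le\delta$ implies $\cT(\theta r)\le C\theta$;
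\item $\cX(r)\le\delta$ implies $\cT(\theta r)\le C\theta\,\cX(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by contradiction along a sequence of rescaled solutions with $Kr\to0$ and $\delta\to0$, and suppress the index.

\step1 Let $\beta=1$ in case (a) and $\beta=\cX^{1/2}$ in case (b). Let $A$ realize $\cT$, $z=z_1(t)$ and $U=U_1(z)$. On $B'_{1/2}\times(-1,0)$ define
\[
g(y,t)=\beta^{-1}\big(\gamma(z+y)-A\cdot y-b(t)\big),\qquad\dot b=U_n,
\]
with the constant in $b$ chosen so that $g$ has mean zero. Since $u\cdot N=0$,
\begin{equation}\label{eq:kin}
\partial_tg=-\beta^{-1}U\cdot N=\beta^{-1}(u-U)\cdot N .
\end{equation}
Thus $\|\partial_tg\|_{L^2}^2\lesssim\cE/\beta^2\le1$, while Lemma \ref{L:half} bounds $\nabla g$ in $L^2_tH^{1/2}_y$. Along a subsequence, $A$ converges and $g$ converges strongly in $L^2_tH^1_y$. We denote the limits by $A_\infty$ and $g_\infty$. By \eqref{eq:close}, $z_\theta-z_1\to0$. It therefore suffices to bound the $C^{1/2}$ seminorm of $\nabla g_\infty$ on $B'_c\times(-c,0]$ by $C$, for some $c=c(L)>0$.

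\step2 In case (a), $\partial_tg_\infty=0$. By Lemma \ref{L:half}, $g_\infty+A_\infty\cdot y$ is an $L$-Lipschitz weak solution of the minimal surface equation. Its second derivatives are then bounded in $B'_{1/4}$ in terms of $L$ \cite{Giusti}.

\step3 In case (b), the functions $\beta^{-1}(u-U,\,p-p_1(z))$, evaluated at $\hat z+x$ and extended to $Q_1$, have a weak limit $(w,\pi)$ in $L^2_t(H^1\times L^2)$. The interfaces converge to the plane of slope $A_\infty$, and
\[
\beta^{-1}\big(\cF(\nabla\gamma)-\cF(A)\big)=D\cF(A)\nabla g+O(\beta|\nabla g|^2).
\]
We can thus pass to the limit in \eqref{eq:weak} and \eqref{eq:kin}. We rotate the plane onto $\{x_n=0\}$, and from now on write $g$ for the normal displacement $g_\infty/\sqrt{1+|A_\infty|^2}$. Near the origin, \eqref{eq:lin} holds for a.e.\ $t$, and $\partial_tg=w_n$.

Let $\zeta$ be a cutoff equal to $1$ near $0$. Subtracting the solution \eqref{eq:flat} associated with $\zeta g$ leaves a homogeneous solution near $0$. There, consequently,
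\[
\partial_tg+(\mu_-+\mu_+)^{-1}|\nabla|(\zeta g)=h,
\]
with $h$ bounded in $L^2_tH^k_y$ for every $k$. Suppose $g\in L^2_tH^k_y$ near the support of a smaller space-time cutoff $\zeta_1$. The commutator $[|\nabla|,\zeta_1]$ is pseudolocal of order zero, so $\zeta_1g$ solves the same equation on $\R^{n-1}$ with right-hand side in $L^2_tH^k_y$. The Fourier transform gives $\zeta_1g\in L^2_tH^{k+1}_y\cap H^1_tH^k_y$. Finitely many such steps provide the $C^{1/2}$ bound.
\end{proof}

\subsection{Iteration}

\begin{proposition}[Morrey decay]\label{P:morrey}
There is $\delta_0>0$ such that, if $\cX(r)<\delta_0$ at $z_0=0$ for one small $r$, then for some $\alpha\in(0,1)$ and $M<\infty$
\begin{equation}\label{eq:morrey}
E(z,s)+\min_AT(z,s,A)\le Ms^{2\alpha}\qquad\text{for all small }|z|\text{ and }s .
\end{equation}
\end{proposition}
\begin{proof}
\step1 Let $\theta$ be as in Lemma \ref{L:energy} and let $m\ge1$. If $\delta_0$ is small in terms of $m$, Lemma \ref{L:tilt}(b) gives $\cT(\theta^jr)\le C8^{-j}\cX(r)$ for $j\le m$. Lemma \ref{L:energy} and induction then give $\cE(\theta^jr)\le C(j+1)8^{-j}\cX(r)$. We fix $m$ so that $\cX(\theta^mr)\le\frac12\cX(r)$, and set $s_k=\theta^{mk}r$. The excess depends continuously on the base point. Hence $\cX(s_k)\le2^{-k}$ for all $k$, at every point of some ball $B'_{2\varrho}$.

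\step2 For large $k$ let $M_k=1+\sup\{|U_{s_k}(z)|:|z|\le\varrho+s_k\}$. If $|z|\le\varrho+s_k/2$, the trajectory of scale $s_k$ through $z$ stays within $s_k/2$ of $z$ for a time $s_k/(2M_k)$. By \eqref{eq:nest},
\[
E(z,s_k/2)+\min_AT(z,s_k/2,A)\lesssim M_k2^{-k}.
\]
Using \eqref{eq:nest} once more, we obtain $M_{k+2}\le M_{k+1}+C2^{-k/2}M_k$. So $M_k$ is bounded, and \eqref{eq:morrey} follows.
\end{proof}

\section{Higher Regularity}\label{s:higher}
As in \cite{ANS}, we flatten $\Gamma$ with an extension of $\gamma$ which gains half a derivative. In this section constants may depend on the solution.

\begin{proposition}[smoothness and analyticity]\label{P:smooth}
If \eqref{eq:morrey} holds, then $0$ is a regular point. If $f_\pm$ are analytic, so are $\Gamma$, $u$ and $p$ near $0$.
\end{proposition}
\begin{proof}
We proceed in four steps.

\step1 By \eqref{eq:morrey}, $\nabla\gamma\in C^\alpha$, $|U_s|\le C$ and $|p_s|\le Cs^{\alpha-1}$. Interior estimates give $|\nabla u|+|p|\le C\dist(\cdot,\Gamma)^{\alpha-1}$, so $u\in C^\alpha$. We rotate so that $\nabla\gamma(0)=0$. Let $\tilde\gamma$ be the even harmonic extension of a cutoff of $\gamma$, corrected by a multiple of $|y_n|$ so that $\nabla\tilde\gamma(0)=0$. We pull back $u$ and $p$ by $y\mapsto(y',y_n+\tilde\gamma(y))$ and set
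\[
V=(u,\nabla\tilde\gamma),\qquad Z=(\nabla V,p),\qquad U=u'(0).
\]
Norms are now taken on each side of $\{y_n=0\}$. By \eqref{eq:morrey} and Lemma \ref{L:half}, $V\in C^\alpha$ and $\int_{B_s}|Z|^2\le Cs^{n-2+2\alpha}$ for all balls near $0$. By \cite[Lemma 5.4.1]{Morrey} this implies, for every $\eta>0$ and every $\psi$ supported near $0$,
\begin{equation}\label{eq:trace}
\|Z\psi\|_{L^2}\le\eta\|\nabla\psi\|_{L^2}+C_\eta\|\psi\|_{L^2}.
\end{equation}

\step2 Consider compactly supported $(w,\pi,g)$ such that
\begin{equation}\label{eq:model}
\begin{gathered}
\int_D(\sigma(w,\pi)-G):\nabla\varphi+\int_{\{y_n=0\}}\nabla g\cdot\nabla'\varphi_n=\langle F,\varphi\rangle_D+\langle J,\varphi\rangle_{\{y_n=0\}},\\
\divg w=d,\qquad w_n-U\cdot\nabla g=e\quad\text{on }\{y_n=0\}.
\end{gathered}
\end{equation}
For $k\ge1$, with $H^{-1}$ the dual of $H^1(D)$, we have the a priori estimate
\begin{multline}\label{eq:apriori}
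\|w\|_{H^k}+\|\pi\|_{H^{k-1}}+\|g\|_{H^{k+1/2}}\\
\le C\big(\|(G,d)\|_{H^{k-1}}+\|F\|_{H^{k-2}}+\|J\|_{H^{k-3/2}}+\|e\|_{H^{k-1/2}}\big).
\end{multline}
Indeed, let $k=1$. Ne\v cas' inequality bounds $\pi$, and then the first equation bounds $\Delta g$ in $H^{-1/2}$, in terms of $\nabla w$ and the data. The choice $\varphi=w$ closes the estimate, because $\langle\nabla g,\nabla(U\cdot\nabla g)\rangle=0$. For $k>1$ we differentiate tangentially and recover the normal derivatives from the equations.

\step3 Near $0$ the triple $(u,p,\gamma)$ satisfies \eqref{eq:model} with data of the form
\[
G,d=b(V)Z,\qquad J=\divg' q(V),\qquad e=q(V),\qquad F=c(y,\tilde\gamma,V)+c(V)Z .
\]
Here $b,q,c$ denote generic smooth functions, $b$ vanishes at $V(0)$, and $q$ vanishes there to second order. Assume $Z\in H^{k-1}$ near $0$, which is true for $k=1$. We apply \eqref{eq:apriori} to $\zeta\delta_h(u,p,\gamma)$, where $\delta_h$ is a tangential difference quotient and $\zeta$ is a cutoff. Since $\tilde\gamma$ is harmonic, the left-hand side controls
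$Y=\|\zeta\delta_hV\|_{H^k}+\|\zeta\delta_hp\|_{H^{k-1}}$ up to a bounded quantity. The terms containing $\delta_hF$ or a derivative of $\zeta$ are bounded uniformly in $h$. Hence
\[
Y\le C\big(\|b\,\zeta\delta_hZ\|_{H^{k-1}}+\|b\,\zeta\delta_hV\|_{H^k}+\|cZ\,\zeta\delta_hV\|_{H^{k-1}}\big)+C_\zeta,
\]
where $b,c$ now depend on $V$ and its translate.

The terms of top order in the difference quotient carry the factor $\sup|b|$, which is small if the support of $\zeta$ is. Every other term is at most $\eta Y+C_\eta$. For $k=1$ this is \eqref{eq:trace}. For $k\ge2$ it follows by interpolation from $H^{k-1-i}\cdot H^{i+3/4}\subset L^2$, $0\le i<k$. So $Y$ is bounded and $\nabla'Z\in H^{k-1}$. The equations express $\partial_nZ$ through $\nabla'Z$, $F$ and products $Z\,\nabla^2\tilde\gamma$, and now $\nabla^2\tilde\gamma\in H^k$. The same product estimates give $Z\in H^k$.

The neighborhood may shrink with $k$, but the argument applies at every point of $\Gamma$ near $0$. Thus $0$ is regular.

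\step4 After reflecting the upper half ball, $(u_\pm,p_\pm,\tilde\gamma)$ solves a nonlinear boundary value problem, with Douglis-Nirenberg weights $2,1,3$ for the unknowns. Its principal linearization at $0$ is \eqref{eq:model} together with $\Delta\tilde\gamma=0$. By \eqref{eq:flat}, the complementing condition reduces to $(\mu_-+\mu_+)^{-1}|\xi|+iU\cdot\xi\ne0$ for real $\xi\ne0$, which is true. Smooth solutions of analytic elliptic systems with analytic complementing boundary conditions are analytic up to the boundary \cite[\S6.8]{Morrey}, \cite{KNS}. This proves the last claim.
\end{proof}

\section{The Singular Set}\label{s:singular}
It remains to make the excess small. The key point is that a fast trajectory sweeps a long tube, and for $n=3$ the quantity $E$ is an energy per unit length.

\begin{theorem}[regularity criterion]\label{T:crit}
There is $\delta_1>0$, depending only on $n,L,\mu_+$, such that $0$ is a regular point whenever $\limsup_{r\to0}E(0,r)<\delta_1$.
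\end{theorem}
\begin{proof}
Let $v=1+|U_r(0)|$ and $R=4vr$. Then $R\to0$ as $r\to0$. Let $I\subset[-r,0]$ be the maximal interval ending at $0$ on which $|U_r(z_r(t))-U_r(0)|\le v/(16L)$. For $t\in I$ we have $Q_r(z_r(t))\subset Q_R$.

We claim that each point lies in $Q_r(z_r(t))$ for a set of times $t\in I$ of measure at most $Cr/v$. This is trivial if $v\lesssim1$. Otherwise we use $u\cdot N=0$, which gives $|U_{r}(0)\cdot e_n|\le L|U_r'(0)|+CE(0,r)^{1/2}$, and so $|U'_r(0)|\ge v/(4L)$. On $I$ the trajectory then advances in the direction of $U_r'(0)$ with speed at least $v/(8L)$, which proves the claim.

By Fubini's theorem and $n\le3$,
\[
\frac1r\int_IE(z_r(t),r)\,dt\lesssim r^2+\frac{r^{2-n}}{v}\int_{D_R}|\nabla u|^2+|p-p_R|^2\lesssim E(0,R)\le\delta_1 .
\]
Since $|\frac{d}{dt}U_r(z_r)|\lesssim vr^{-1}E(z_r,r)^{1/2}$, the variation of $U_r(z_r)$ over $I$ is at most $Cv\delta_1^{1/2}$. For small $\delta_1$ this forces $I=[-r,0]$, and thus $\cE(r)\lesssim\delta_1$ for all sufficiently small $r$. Lemma \ref{L:tilt}(a) gives $\cX(\theta r)\le C(\theta+\delta_1)$. We choose $\theta$, and then $\delta_1$, to make this less than $\delta_0$, and apply Propositions \ref{P:morrey} and \ref{P:smooth}.
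\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{T:main}.}
By Theorem \ref{T:crit}, every $x\in\Sigma$ satisfies
\[
\limsup_{r\to0}r^{2-n}\int_{D\cap B(x,r)}|\nabla u|^2+p^2>0 .
\]
The integrand belongs to $L^1$. Hence there are no such points if $n=2$, and they form an $\mathcal H^1$-null set if $n=3$ \cite[\S2.4.3]{EG}. Analyticity was shown in Proposition \ref{P:smooth}. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem \ref{T:full}(i).}
We take $L=1$. Let $\delta<\delta_0/2$ be admissible in Lemma \ref{L:energy}, let $\delta_*^2\le\delta$, and fix a small $r$. As $E(\cdot,r)$ is locally bounded, there is $\tau=2^{-m}$ with $\tau^2\cE(r,\tau)\le\delta$. Since $\cT\le\delta_*^2$, Lemma \ref{L:energy} gives
\[
(2\tau)^2\cE(\theta r,2\tau)\le\tfrac12\delta+C\delta_*^2\le\delta
\]
for small $\delta_*$. After $m$ such steps $\tau=1$ and $\cX(\theta^mr)\le2\delta<\delta_0$. Propositions \ref{P:morrey} and \ref{P:smooth} conclude the proof. \hfill$\square$

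\section{The Slip Problem on Blow-up Domains}\label{s:slip}
From now on $n=3$. A \emph{blow-up} of $\Gamma$ is the graph $\Gamma_0$ of a locally uniform limit of $\gamma(r_j\,\cdot)/r_j$ with $r_j\to0$. We keep the notation of \S\ref{s:notation} for $\Gamma_0$.

\begin{definition}[slip solution]
A slip solution on $\Gamma_0$ is a pair $(w,\pi)$, in $H^1(D_R)\times L^2(D_R)$ for all $R$, such that $\divg w=0$, $w\cdot\nu=0$,
\begin{equation}\label{eq:growth}
\cN_R(w):=\int_{D_R}|\nabla w|^2+R^{-2}|w|^2=O(R)\qquad\text{as }R\to\infty,
\end{equation}
and $\int_D\sigma(w,\pi):\nabla\varphi=0$ for all compactly supported $\varphi\in H^1$ with $\varphi\cdot\nu=0$.
\end{definition}

Testing with a cutoff of $w$ and using the inequalities of Ne\v cas and Korn, we find for slip solutions, and likewise for homogeneous solutions in $H^1\times L^2$,
\begin{equation}\label{eq:cacc2}
\cN_R(w)\le\eta\,\cN_{2R}(w)+C_\eta R^{-2}\|w\|^2_{L^2(D_{2R})}\qquad\forall\eta>0 .
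\end{equation}

\begin{proposition}[blow-up]\label{P:blow}
Let $0\in\Sigma$, and assume $|U_r(0)|^2=O(E(0,r))$ as $r\to0$. Then some blow-up carries a slip solution with $w\ne0$. It is axisymmetric if $(\Gamma,u,p)$ is axisymmetric about the $x_3$-axis.
\end{proposition}
\begin{proof}
By Theorem \ref{T:crit}, $m=\limsup_{r\to0}E(0,r)\in(0,\infty]$. We choose $r_j\to0$ with $E_j=E(0,r_j)\to m$ and $\limsup_jE(0,Rr_j)/E_j\le1$ for each $R\ge1$. If $m=\infty$, this is achieved by maximizing $E(0,\cdot)$ over $[1/j,r_0]$, with $r_0$ fixed. Let
\[
w_j=E_j^{-1/2}u(r_j\,\cdot),\qquad\pi_j=E_j^{-1/2}r_j\,(p-p_{r_j})(r_j\,\cdot).
\]
After extension, a subsequence converges weakly on each $Q_R$ to a pair $(w,\pi)$ on a blow-up $\Gamma_0$. The limit is solenoidal and tangential, and it satisfies \eqref{eq:growth} and $\int_{D_R}|\pi-\pi_R|^2\le R$.

If $m=\infty$, the surface term disappears in the limit. If $m<\infty$, the slopes converge strongly by Lemma \ref{L:half}, so $(\Gamma_0,\sqrt m\,w,\sqrt m\,\pi)$ is a weak solution with $F=0$ and Lemma \ref{L:work} applies. In both cases $(w,\pi)$ is a slip solution.

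Suppose $w=0$. Then $\pi$ is constant in each fluid, and its growth and normalization force $\pi=0$. Hence $W(0,r_j)/E_j\to0$. Testing the equation for $w_j$ with a cutoff of $w_j$, and using Lemma \ref{L:work}, we see that $\eps(w_j)\to0$ in $L^2(D_1)$. This contradicts \eqref{eq:korn}.
\end{proof}

\subsection{Cones}
The test field below adapts one used by Kozlov, Maz'ya and Schwab \cite{KMS} for the no-slip condition. The dimension count follows Colding and Minicozzi \cite{CM}.

\begin{lemma}[Liouville theorem on cones]\label{L:cone}
If $\Gamma_0$ is a cone which is not invariant under translations along any line, then every slip solution has $w=0$.
\end{lemma}
\begin{proof}
\step1 The space $\mathcal V$ of complex velocities of slip solutions has finite dimension. Indeed, by \eqref{eq:cacc2}, Rellich's theorem and scaling, there is $d$ such that for each $R$ we have $\cN_R\le\frac1{32}\cN_{2R}$ on a subspace of codimension at most $d$. Moreover $\cN_R\le4\cN_{2R}$ on all of $\mathcal V$. On a subspace of dimension $2d$, the Gram determinant of $\cN_R$ would thus grow by a factor $8^d$ whenever $R$ doubles. But it is positive for large $R$ and $O(R^{2d})$ by \eqref{eq:growth}.

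\step2 Dilations act on $\mathcal V$. If $\mathcal V\ne\{0\}$, they have a common eigenvector
\[
w=r^\lambda(\phi\,e_r+v),\qquad r=|x|,\qquad\lambda=-b+i\xi,
\]
where $\phi$ is a function and $v$ a tangent field on $S^2\cap D$. Finite energy and \eqref{eq:growth} give $0\le b<1/2$. Constant pressures in either fluid do not affect the equation, so we may take $\pi$ homogeneous of degree $\lambda-1$. With derivatives and integrals on the sphere, $\divg w=0$ and $w\cdot\nu=0$ give
\begin{equation}\label{eq:sph}
\divg v=-(\lambda+2)\phi,\qquad\int\mu\,v\cdot\nabla\bar\phi=(\lambda+2)\int\mu|\phi|^2 .
\end{equation}

\step3 The field
$\varphi=r^{-1-\lambda}\big((\bar\lambda+2)\bar\phi\,e_r+(1-\lambda)\bar v\big)$
is solenoidal and tangent to $\Gamma_0$. We test with $g(\log r)\varphi$, where $g\in C_c^\infty(\R)$ and $\int g=1$. By homogeneity the term with $g'$ integrates to zero. Let $\eps_0(v)$ be the trace-free symmetric covariant derivative of $v$. What remains is
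\begin{multline*}
0=\int\mu\Big[(1-\lambda)|\eps_0(v)|^2-\tfrac32\lambda(\lambda+1)(\bar\lambda+2)|\phi|^2\\
+\tfrac12\big(\nabla\phi+(\lambda-1)v\big)\cdot\big((\bar\lambda+2)\nabla\bar\phi+(\lambda+2)(\lambda-1)\bar v\big)\Big].
\end{multline*}
By \eqref{eq:sph}, the real part of this identity reads
\begin{multline*}
0=\int\mu\Big[(1+b)|\eps_0(v)|^2+\tfrac{2-b}2|\nabla\phi-(1+b)v|^2+\tfrac32b\,\xi^2|v|^2\\
+\big(\tfrac{1+b}2\xi^2+\tfrac32b(1-b)(2-b)\big)|\phi|^2\Big].
\end{multline*}
If $\lambda\ne0$, we get $\phi=0$ and then $v=0$. If $\lambda=0$, we get $\eps_0(v)=0$ and $v=\nabla\phi$, which together with \eqref{eq:sph} mean $\eps(w)=0$. Then $w$ is a nonzero constant vector tangent to $\Gamma_0$, contrary to the hypothesis.
\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{T:tips}.}
Let $x_0=0$, and suppose that the limit cone $\Gamma_0$ has no translation invariance. Then $0\in\Sigma$. The trace inequality and $u\cdot N=0$ give
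\begin{equation}\label{eq:tangent}
\fint_{B'_r}|U_r(0)\cdot N|\lesssim r^{-2}\int_{D_r}|\nabla u|\lesssim E(0,r)^{1/2}.
\end{equation}
If $|U_r(0)|^2/E(0,r)\to\infty$ along a sequence, then a limit of $U_r(0)/|U_r(0)|$ is tangent to $\Gamma_0$ a.e., since the rescaled $N$ converge weakly. This is excluded. So Proposition \ref{P:blow} applies, and it contradicts Lemma \ref{L:cone}. \hfill$\square$

\subsection{Axisymmetric Graphs}
Here the blow-up need not be a cone. We use Maz'ya's idea of positivity with the fundamental solution as weight \cite{Mazya}, together with a divergence term whose flux through a graph has a sign.

\begin{lemma}[axisymmetric Liouville theorem]\label{L:axi}
If $\Gamma_0$ and a slip solution $(w,\pi)$ are axisymmetric about the $x_3$-axis, then $w=0$.
\end{lemma}
\begin{proof}
Let $s=|x'|$. The swirl and the meridional part of $w$ are separately slip solutions.

\step1 Write the swirl as $s\psi\,e_\theta$. Then $\int\mu s^3\nabla\psi\cdot\nabla\phi\,ds\,dx_3=0$ for all axisymmetric test functions $\phi$. Regarded as a function on $\R^4\times\R$, $\psi$ is therefore a weak solution of $\divg(\mu\nabla\psi)=0$, with the Neumann condition if $\mu_+=0$. By \eqref{eq:growth}, the mean of $\psi^2$ over a ball of radius $R$ in $\R^5$ is $O(R^{-2})$. The local boundedness theorem of De Giorgi and Moser gives $\psi=0$.

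\step2 Let now $w$ be meridional. We use coordinates centered at the point $-e_3\in\Omega_-$:
\[
y=x_3+1,\qquad r=\sqrt{s^2+y^2},\qquad S=s/r,\qquad c=y/r .
\]
Writing the stream function as $s^2k$, we have
\[
w=\mathsf w[k]:=-sk_y\,e_s+(2k+sk_s)\,e_3,\qquad k=0\ \text{ on }\Gamma_0 .
\]
The function $k$ is smooth off $\Gamma_0$ and $H^2$ away from the axis. On $A_R=D_{2R}\setminus D_R$, the inequalities of Hardy and Poincar\'e give
\begin{equation}\label{eq:hardy}
\int_{A_R}k^2\,dx\lesssim\int_{A_R}s^2|\nabla k|^2\,dx\lesssim\int_{A_R}|w|^2\,dx\qquad\forall R>0 .
\end{equation}
With $\partial=\partial_s+i\partial_y$ and $\cZ=s\partial^2+3\partial$, a direct computation shows
\[
2\eps(\mathsf w[k]):\eps(\mathsf w[\tilde k])=\operatorname{Re}\big(\cZ k\,\overline{\cZ\tilde k}\big)+3k_y\tilde k_y .
\]
Let $\omega=S+ic$ and $k_r+ik_\perp=\bar\omega\,\partial k$. Then
\[
r\cZ(k/r)=\cZ k-2S\omega\,\partial k+3ic\,\omega^2k/r,\qquad
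\operatorname{Im}(\bar\omega^2\cZ k)-k_y=2S\,\partial_r(rk_\perp)-4ck_r .
\]
Setting $Y=Y_1+iY_2=\cZ k-S\omega\,\partial k$, and taking divergences in the $(s,y)$-plane, we deduce
\begin{equation}\label{eq:id1}
\begin{gathered}
2s\,\eps(w):\eps(\mathsf w[k/r])=S\big(|Y|^2+(4c^2-1)k_r^2+2S^2k_\perp^2\big)+\divg V_0,\\
V_0=6Sc\,k\,(Sk_\perp-ck/r)\,(S,c).
\end{gathered}
\end{equation}

\step3 The coefficient $4c^2-1$ changes sign. To compensate, we introduce
\[
V_1=sS^2P\,\big(-2k_sk_y,\ 2k_s^2+k_y^2\big),\qquad P=\tfrac13(1-c)^2 .
\]
On $\Gamma_0$ the gradient of $k$ is normal, so $V_1\cdot\nu=sS^2P|\nabla k|^2\nu_3^3\ge0$. Moreover,
\[
\divg V_1=S^2P(k_sY_2-2k_yY_1)-S^2P(4+7c)k_sk_r-2S^3P(1+c)k_y^2 .
\]
We insert this into \eqref{eq:id1} and complete the square in $Y$. With $X=Sk_s$, so that $k_r=X+ck_y$ and $Sk_\perp=S^2k_y-cX$, the result is
\[
2s\,\eps(w):\eps(\mathsf w[k/r])\ge\divg(V_0+V_1)+S\,(a_1X^2+a_2Xk_y+a_3k_y^2),
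\]
where
\begin{gather*}
a_1=6c^2-1+(4+7c)P-\tfrac14P^2,\qquad a_2=c\big(12c^2-6+(4+7c)P\big),\\
a_3=6c^4-5c^2+2+(1-c^2)P(2+2c-P).
\end{gather*}
The polynomial $81(4a_1a_3-a_2^2)$ equals
\begin{multline*}
253-206c-360c^2+2220c^3+1383c^4-2772c^5\\
+1101c^6+1524c^7-1296c^8+98c^9-c^{10}.
\end{multline*}
In the basis $\binom{10}{j}|c|^j(1-|c|)^{10-j}$, $0\le j\le10$, its coefficients have integer parts
\begin{align*}
&253,\ 232,\ 203,\ 185,\ 203,\ 276,\ 417,\ 637,\ 964,\ 1425,\ 1944&&\text{for }c\ge0,\\
&253,\ 273,\ 286,\ 272,\ 219,\ 134,\ 56,\ 67,\ 251,\ 526,\ 216&&\text{for }c\le0 .
\end{align*}
So it is positive on $[-1,1]$. Since $a_1(0)>0$, the quadratic form is uniformly positive definite. Hence, for an absolute constant $c_0>0$,
\begin{equation}\label{eq:id2}
2s\,\eps(w):\eps(\mathsf w[k/r])\ge\divg(V_0+V_1)+c_0S^3|\nabla k|^2 .
\end{equation}
We use \eqref{eq:id2} in $\Omega_-$, and its mirror image under $y\mapsto-y$ in $\Omega_+$.

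\step4 Let $R\ge1$, and let $\zeta\in C_c^\infty(Q_{2R})$ be an axisymmetric cutoff equal to $1$ on $Q_R$. We test with $\mathsf w[\zeta k/r]$, which is solenoidal and tangential. By \eqref{eq:hardy} it is $H^1$ away from $r=0$. Its singularity there has order $1/r$ and is harmless, because $(w,\pi)$ is smooth nearby.

Next we multiply \eqref{eq:id2} by $\mu\zeta$ and integrate. The flux of $V_0+V_1$ out of each fluid through $\Gamma_0$ is nonnegative. There is no flux through the axis, and by \eqref{eq:hardy} none at $x=0$. The point $r=0$ contributes $4k(-e_3)^2\ge0$. With $m(R)=R^{-3}\int_{A_R}s^2|\nabla k|^2dx$, estimating the terms with derivatives of $\zeta$ by \eqref{eq:hardy} gives
\[
\int_{D_R}s^2r^{-3}|\nabla k|^2\,dx\lesssim m(R)+\big(m(R)\,\cN_{2R}(w)/R\big)^{1/2}.
\]
The right-hand side is bounded, by \eqref{eq:hardy} and \eqref{eq:growth}. Thus the integral over $D$ converges, which implies $m(R)\to0$. The same inequality now yields $\nabla k=0$, so $k=0$.
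\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{T:full}(ii).}
The set $\Sigma$ is rotation invariant and $\mathcal H^1$-null, so it lies on the axis. Suppose $0\in\Sigma$. The vectors $e$ for which $e\cdot\nu$ is bounded below by a positive constant near $0$ form a nonempty, convex, rotation invariant set. Hence $\Gamma$ is a Lipschitz graph in the direction of the axis, which we take to be $e_3$. By symmetry $U_r(0)$ is parallel to $e_3$, and \eqref{eq:tangent} gives $|U_r(0)|^2\lesssim E(0,r)$. Proposition \ref{P:blow} now contradicts Lemma \ref{L:axi}. \hfill$\square$

\section{The Convex Case}\label{s:convex}
A convex graph has a tangent cone at every point. In view of the previous sections, we must exclude \emph{wedges}, that is, unions of two half-planes which meet along a line $\R e$ and are not coplanar. Since the velocity might be unbounded along $e$, we drop the slip condition at first and regard $\cS$ as a given force.

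\begin{lemma}[Meyers estimate]\label{L:meyers}
There is $q\in(\frac32,2)$ with the following property. Let $(w,\pi)\in W^1_q(D_2)\times L^q(D_2)$, $\divg w=0$, and $\int_D\sigma(w,\pi):\nabla\varphi=\ell(\varphi)$ for $\varphi\in C_c^1(Q_2)$. Then, for $s\in\{q,2\}$,
\[
\|(\nabla w,\pi)\|_{L^s(D_1)}\lesssim\|\ell\|_{W^{-1}_s(Q_2)}+\|w\|_{L^2(D_2)}+\|(\nabla w,\pi)\|_{L^{3/2}(D_2)} .
\]
\end{lemma}
\begin{proof}
The operator $(w,\pi)\mapsto(w-\divg\sigma(w,\pi),\divg w)$, with natural boundary conditions on $D_2$, is an isomorphism from $H^1\times L^2$ onto its dual. By \v Sne\u\i berg's theorem \cite{Sn}, it remains an isomorphism for exponents near $2$, with consistent inverses. We apply this to a cutoff of $(w,\pi)$ and use $L^{3/2}\subset(H^1)^*$.
\end{proof}

\begin{lemma}[Liouville theorem on wedges]\label{L:wedge}
Let $\Gamma_0$ be a wedge. If $(w,\pi)$ is a homogeneous solution with $\int_{D_R}|\nabla w|^q+|\pi-\pi_R|^q=O(R^{3-q})$, then $w$ and $\pi$ are constant, and $\pi=0$ if $\mu_+=0$.
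\end{lemma}
\begin{proof}
By Lemma \ref{L:meyers} with $s=2$, the growth bound also holds with $q$ replaced by $2$. For fixed $h$, the difference $v=w(\cdot+he)-w$ has $\cN_R(v)=O(R)$ and $\|v\|^2_{L^2(D_R)}=O(R)$. Iterating \eqref{eq:cacc2} with $\eta=1/4$ gives $\cN_R(v)=O(1/R)$, so $v=0$. Thus $w$, and then $\pi$, do not depend on $x\cdot e$. After subtracting a constant from $\pi$ if $\mu_+>0$, the growth bound says that $\nabla w$ and $\pi$ are square integrable over the cross-section. We test the cross-sectional equation with a cutoff of $w$ minus its mean over a large annulus, and get $\eps(w)=0$. The claim follows.
\end{proof}

\medskip\noindent\emph{Proof of Theorem \ref{T:full}(iii).}
Let $\gamma$ be convex or concave, $\gamma_r=\gamma(r\,\cdot)/r$, and let $\Gamma_0$ be the tangent cone at $0$. If $\Gamma_0$ is a plane, then $\nabla\gamma$ is continuous at $0$, and (i) applies near $0$ after a rotation. Otherwise $\Gamma_0$ is a wedge by Theorem \ref{T:tips}. We derive a contradiction in three steps.

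\step1 The slopes $\nabla\gamma_r$ converge a.e.\ and are locally bounded in $BV\cap L^\infty$. This space embeds into $W^{1-1/q}_q$ because $q<2$. By \eqref{eq:S}, the rescaled functionals $\cS$ are locally bounded in $W^{-1}_q$ and converge to the functional $\cS_0$ of $\Gamma_0$. Let
\[
w^r=u(r\,\cdot)-U_r(0),\qquad\pi^r=r(p-p_r)(r\,\cdot),\qquad M(r)=\|(\nabla w^r,\pi^r)\|_{L^q(D_1)} .
\]
The rescaled force has norm $O(r^2+r^{1/2}M(r))$ in $L^{6/5}(D_1)$, hence in $H^{-1}(Q_1)$.

We claim that $M$ is bounded. Otherwise we choose $r_j\to0$ with $M(r_j)\to\infty$ and $M(r)\le M(r_j)$ for $r_j\le r\le r_0$, and divide $(w^{r_j},\pi^{r_j})$ by $M(r_j)$. The weak limit is a homogeneous solution, so it vanishes by Lemma \ref{L:wedge} and the normalization. The velocities converge strongly in $L^2(D_2)$. The gradients and pressures converge in measure, by interior estimates, and hence in $L^{3/2}(D_2)$. This contradicts Lemma \ref{L:meyers} with $s=q$.

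\step2 Every weak limit $(w,\pi)$ of $(w^r,\pi^r)$ thus has the growth in Lemma \ref{L:wedge} and solves
\begin{equation}\label{eq:wedge}
\int_D\sigma(w,\pi):\nabla\varphi+\cS_0(\varphi)=0,\qquad\divg w=0 .
\end{equation}
By that lemma, such a solution is unique up to constants. Hence the whole family converges, the limit does not depend on $x\cdot e$, and
\[
w(\lambda x)=w(x)+\kappa\log\lambda\qquad\forall\lambda>0
\]
for some $\kappa\in\R^3$. Likewise $\pi$ is homogeneous of degree $-1$, after subtracting a constant if $\mu_+>0$. It follows that $U_{r/2}(0)-U_r(0)\to-\kappa\log2$, and so $U_r(0)/\log r\to\kappa$ along $r=2^{-j}$. The first inequality in \eqref{eq:tangent} and the boundedness of $M$ show that $\kappa$ is tangent to both faces of $\Gamma_0$. Therefore $\kappa$ is parallel to $e$.

\step3 Let $v$ be the component of $w$ orthogonal to $e$. Then $(v,\pi)$ solves \eqref{eq:wedge} in the plane $e^\perp$, and $v$ is homogeneous of degree $0$. Away from the origin $\cS_0$ vanishes, and $v\in H^1$ by Lemma \ref{L:meyers}. We test with $g(\log|x|)v$, where $0\le g\in C_c^\infty(\R)$. The term with $g'$ integrates to zero, so $\eps(v)=0$. Then $\pi$ is constant in each fluid, and $\pi=0$ by homogeneity. Now \eqref{eq:wedge} says that $\cS_0=0$, that is, the conormals of the two faces are opposite. This is false for a wedge. \hfill$\square$

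\end{document}
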